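# Critical velocities of the tunnelling resonances of a Bose-Einstein condensate in a double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin barrier of strength $h$ is moved through a trapped condensate that starts on one side of it. From the full one-dimensional Gross-Pitaevskii equation at fixed non-linearity, we prove that for large $h$ the tunnelling resonance with the $k$th level of the empty well has a critical velocity of order $h^{-4/3}$. The prefactor is determined by single-well properties and a universal autoresonance equation. A slow barrier transfers a finite fraction of the atoms into a state with $k$ nodes, whereas a fast one transfers a fraction of order $h^{-2/3}$. This holds for every repulsive non-linearity at the lowest crossing, and for all but a discrete set of values at each higher crossing.

## I. Introduction

A barrier moving through a Bose-Einstein condensate acts as a current source for the Josephson junction that it creates [1,2]. Sakellari, Leadbeater, Kylstra and Adams [3] related the resulting tunnelling resonances to level crossings of the Gross-Pitaevskii (GP) equation. Using a two-state model, they estimated the critical velocity for equally populated wells. Their simulations showed a clearer threshold when the atoms start on one side, and further resonances at crossings with higher levels. They obtained no formula for either case, and found that the two-state model fails at large non-linearity.

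Swept two-state models have been studied extensively [4]. When one mode starts empty they display autoresonance, a phase locking that sets in above a threshold coupling [5]. This threshold was observed in coupled waveguides by Barak *et al.* [6], and applied to pairs of trap levels by Batalov *et al.* [7]. These are the closest precedents for our result, but both derive the threshold from two-mode equations. Rigorous two-mode reductions [8] and the non-linear Landau-Zener formula of Ref. [9] concern weak non-linearity, while adiabatic theorems for the GP equation [10] follow a single stationary branch. We know of no derivation of the threshold that retains the higher-lying states.

In this paper we give such a derivation for a thin barrier. The outcome of the $k$th resonance depends on the barrier velocity $v$ through a single number $\gamma$, defined by

$$
v=\frac1\beta\left(\frac{p_Rp_L\sqrt U}{4\gamma h}\right)^{4/3}. \tag{1}
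$$

Here $p_R$ and $p_L$ are the slopes of the two single-well states at the barrier. The constants $U$ and $\beta$ measure how the difference of their chemical potentials varies with population and barrier position. The critical velocity is obtained when $\gamma$ equals the autoresonance threshold, whose published numerical value is $0.41$ [5,7].

Section II locates the crossings and examines their stability. In Section III we derive a two-state equation, with error bounds that last for the whole sweep. In Section IV we state the main theorem, prove it, and compare it with Ref. [3].

## II. Eigenenergies of the separated wells

We use harmonic oscillator units, a normalised wave function, a self-interaction $g>0$, and the potential $\frac12x^2+h\,\delta(x-x_0(t))$. Put $\epsilon=1/h$. Moving the origin to the barrier, and removing the Galilean phase and a global phase, turns the GP equation into

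$$
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+\tfrac12(x+s)^2\quad(x\ne0), \tag{2}
$$

with $s=x_0+\ddot x_0$ and the junction condition

$$
\psi(0^\pm)=\tfrac{\epsilon}{2}D\psi,\qquad D\psi\equiv\psi'(0^+)-\psi'(0^-). \tag{3}
$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The space $\mathcal D$ consists of functions that are $H^2$ on each half-line and satisfy $x^2\psi\in L^2$. Constants $C,c>0$ do not depend on $\epsilon$, and $\asymp$ means equality up to such constants.

### A. Level crossings

At $\epsilon=0$ the barrier is a hard wall. Let $\phi_R(n,s)$ and $\phi_L(n,s)$ be real normalised solutions of $(H+gn\phi^2)\phi=\mu\phi$ on $x>0$ and $x<0$. Their chemical potentials are $\mu_{R,L}=\partial_n\mathcal E_{R,L}$, where $\mathcal E$ is the energy of $\sqrt n\,\phi$.

On the right we take the ground state. On the left, where the linear levels are $\lambda_0<\lambda_1<\dots$, we fix $k$ and continue the $k$-node eigenfunction in $n$. Signs are chosen so that $p_R=\phi_R'(0)$ and $p_L=-\phi_L'(0)$ are positive. With a population $n$ on the left, the detuning is

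$$
\Delta(n,s)=\mu_R(1-n,s)-\mu_L(n,s).
$$

For $u=\sqrt n\,\phi_R$, the operator $L_-=H+gu^2-\mu_R$ is non-negative with kernel $u$. Hence $L_+=L_-+2gu^2$ has a positivity-preserving inverse. Differentiating the stationary equation gives $L_+\partial_nu=(\partial_n\mu_R)u$, so

$$
\partial_n\mu_R=\frac1{2(u,L_+^{-1}u)}>0,\qquad \partial_nu>0. \tag{4}
$$

Displacing the wall gives $\partial_s\mathcal E_R=\frac12np_R^2$ and $\partial_s\mathcal E_L=-\frac12np_L^2$. Therefore $\Delta(0,s)$ increases strictly from $-\infty$ to $\infty$, and vanishes at one point $s_k$. This is the $k$th level crossing. The constants in equation (1) are evaluated there, with all atoms on the right:

$$
U=-\partial_n\Delta=\partial_n\mu_R+g\!\int\!\phi_L^4>0,\qquad
\beta=\partial_s\Delta=\tfrac12\partial_n(np_R^2)+\tfrac12p_L^2>0. \tag{5}
$$

Beyond the crossing, the equation $\Delta=0$ defines a branch $n_*(s)$ with $n_*(s_k)=0$. The corresponding stationary state is

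$$
\Phi_*=\sqrt{1-n_*}\,\phi_R+\sqrt{n_*}\,\phi_L .
$$

### B. Stability

A perturbation $\mathbf r=(r,\bar r)^{\rm T}$ of a state $\Phi$ is governed by the Bogoliubov operator

$$
B=\begin{pmatrix}A&g\Phi^2\\-g\bar\Phi^2&-A\end{pmatrix},\qquad A=H+2g|\Phi|^2-\mu_R .
$$

It is symmetric for the indefinite Bogoliubov product $\langle\mathbf f,\mathbf f'\rangle=(\mathbf f,\sigma_3\mathbf f')$.

We call the branch over $[s_k,s_{\rm f}]$ a *stable arc* if it is smooth, has $\partial_n\Delta<0$, has $0<n_*<1$ for $s>s_k$, and satisfies the following at $\epsilon=0$ and $\Phi=\Phi_*$.

- (a) Zero is an eigenvalue of $B$ of algebraic multiplicity four, corresponding to the phase and population of each well.
- (b) The remaining spectrum is real. It splits into two disjoint sets, on whose spectral subspaces the Bogoliubov product is respectively positive and negative definite.

Let $\Pi^0,\Pi^+,\Pi^-$ be the three spectral projectors. The definiteness in (b) is uniform, as follows from $\|\mathbf f\|^2=\langle\mathbf f,\Pi^\pm\sigma_3\mathbf f\rangle$ on the range of $\Pi^\pm$ and the Cauchy-Schwarz inequality.

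These projectors persist near the arc and for small $\epsilon$. The resolvent of $B$ is norm-continuous in $\epsilon$, because (2) and (3) define a boundary-value problem on the fixed space $\mathcal D$ that is affine in $\epsilon$. The projectors $\Pi^\pm$ are resolvent integrals along contours that follow the imaginary axis outside a bounded set. There the resolvent at $z$ differs from that of $\sigma_3H$ by $O(|z|^{-2})$. Its derivatives with respect to $s$ and the parameters of $\Phi$ are $O(|z|^{-3/2})$, since $x^2\le C(H+1)$. Thus the projectors are continuous in $\epsilon$ and smooth in the other parameters, uniformly in $\epsilon$.

For $k=0$ both wells hold ground states, so $\sigma_3B$ is positive definite on the complement of the zero modes. In that product $B$ is self-adjoint, and modes of positive frequency have positive norm. Equation (4) gives (a), and shows that $n_*$ increases with $s$. By reflection symmetry it reaches one at $s=-s_0$. Hence, for every $g>0$, any $s_{\rm f}\in(s_0,-s_0)$ gives a stable arc.

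### C. Higher-lying levels

For $k\ge1$, the positive-norm frequencies at the crossing are the Bogoliubov frequencies $\omega_m>0$ of the right well and the differences $\lambda_l-\lambda_k$, $l\neq k$. The negative-norm frequencies are their opposites. Conditions (a) and (b) therefore hold at the crossing, and by continuity on an arc of non-zero length, provided that

$$
\lambda_k-\lambda_l\ne\omega_m,\qquad \lambda_k-\lambda_l\ne\lambda_{l'}-\lambda_k\qquad(l<k<l'). \tag{6}
$$

We now show that (6) fails only for a discrete set of $g>0$.

First, each $\omega_m$ is simple. The modes solve $L_+f_1=\omega f_2$ and $L_-f_2=\omega f_1$. For a double eigenvalue we could arrange $f_1'(0)=0$ and $f_2'(0)<0$. Then $F_1=f_1/u$ and $F_2=-f_2/u$ satisfy

$$
(u^2F_1')'=4gu^4F_1+2\omega u^2F_2,\qquad (u^2F_2')'=2\omega u^2F_1,
$$

with $F_1(0)=0$, $F_2(0)>0$ and $u^2F_{1,2}'=0$ at the wall. Both functions then increase for all $x>0$. This contradicts $\omega(u,f_1)=(u,L_-f_2)=0$.

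All quantities in (6) are therefore analytic in $g$. On a compact range of $g$ only finitely many of the inequalities can fail, so it suffices to show that none fails identically.

As $g\to\infty$ we have $\mu_R\to\infty$, and hence $\ell\equiv-s_k\to\infty$. The left well becomes triangular, with

$$
\lambda_l=\tfrac12\ell^2+(\ell^2/2)^{1/3}\,[a_l+o(1)],
$$

where $-a_l$ are the zeros of the Airy function. An identity $\lambda_k-\lambda_l=\lambda_{l'}-\lambda_k$ would extend by analyticity to all real $s$. The limit $s\to+\infty$ would give $l'=2k-l$, and the opposite limit $a_l+a_{2k-l}=2a_k$. This is impossible because the spacing of the Airy zeros strictly decreases.

Finally, $\lambda_k-\lambda_l\to\infty$, whereas each $\omega_m$ stays bounded. To see this, note that $gu^2\le\mu_R\sim\ell^2/2$ by the maximum principle. For large $\ell$, the function $\frac12\sqrt{\mu_R/g}\,\cos[2\pi(x+s)/3\ell]$ is a subsolution on $|x+s|\le3\ell/4$. Hence $u^2\asymp\mu_R/g$ on $|x+s|\le\ell/2$.

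Using $u$ times disjoint bumps in this interval as trial functions bounds the $m$th non-zero eigenvalue of $L_-$ by $C_m/\ell^2$. The $\omega_m^2$ are the non-zero eigenvalues of

$$
L_-^{1/2}L_+L_-^{1/2}\le L_-^2+2\mu_RL_- ,
$$

so they are bounded by the min-max principle.

## III. Non-linear two-state equation

Fix a stable arc, and let $v$ be a fixed multiple of $\epsilon^{4/3}$. The barrier follows $x_0=q(\xi)$, where $\xi=vt$ and $q$ is a fixed smooth non-decreasing function. It rests at $x_{\rm i}<s_k$ for $\xi\le0$, and reaches the constant slope $q'=1$ before the crossing.

The initial state is the stationary solution of (2) and (3) within $O(\epsilon)$ of $\phi_R(1,x_{\rm i})$. For $x_{\rm i}$ near $s_k$ it exists by the implicit function theorem, since $L_+>0$ and $\mu_R$ differs from every $\lambda_l$. Its chemical potential is the $(k+1)$th eigenvalue of $H+g|\psi|^2$. It is thus the ground state for $k=0$, and a self-trapped excited state otherwise.

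We introduce coordinates $y=(\chi,M,b)$, with $b$ complex and $n=|b|^2$, and the family of states

$$
\Phi(y,s)=e^{-i\chi}\left[\sqrt{M-n}\,\phi_R(M-n,s)+b\,\phi_L(n,s)\right].
$$

**Proposition.** *There are $\delta>0$ and a neighbourhood of the arc, containing the points $n=0$, $|s-s_k|\le\delta$, with the following property. If $x_{\rm i}\ge s_k-\delta$ and $\epsilon$ is small, then $\|\psi-\Phi(y,s)\|=O(\epsilon)$ for a path $y(t)$ with $M=1+O(\epsilon^2)$, $b(0)=O(\epsilon)$ and*

$$
i\dot b=\partial_{\bar b}\mathcal H+O(\epsilon^2),\qquad \mathcal H=G(n,s)-\epsilon\,\kappa(n,s)\,{\rm Re}\,b, \tag{7}
$$

*where*

$$
G=\mathcal E_R(1-n,s)+\mathcal E_L(n,s)-\tfrac\epsilon4\left[(1-n)p_R^2+np_L^2\right],\qquad \kappa=\tfrac12\sqrt{1-n}\,p_Rp_L .
$$

*For any fixed $C$, this holds as long as $t\le C/v$, the point $(n,s)$ stays in the neighbourhood, and $|b\Delta|\le C\epsilon^{1/3}$.*

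The sweep lasts much longer than the tunnelling time $1/\epsilon$, and for $k\ge1$ the state is not an energy minimum. We therefore combine a slow manifold [11], superadiabatic projectors [12] and modulation theory [13].

### A. Slow manifold

Write equation (2) as $\partial_t\psi=F(\psi)$, with $F:\mathcal D\to L^2$. Then

$$
F(\Phi)=Y_0\cdot\partial_y\Phi, \tag{8}
$$

where $Y_0$ is the flow $\dot\chi=\mu_R$, $\dot M=0$, $\dot b=i\Delta b$, and $\Delta$ is evaluated at total population $M$. All constructions respect the global phase, so we describe them at $\chi=0$.

The useful small quantity is $\zeta=b\Delta$. Let $\mathcal O_j$ denote homogeneous polynomials of degree $j$ in $\zeta$, $\bar\zeta$ and $\sqrt\epsilon$. Their coefficients are smooth in $(M,b,\xi)$, with all derivatives bounded uniformly in $\epsilon$. Under the conditions of the Proposition, an element of $\mathcal O_j$ has size $O(\epsilon^{j/3})$.

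For any flow $Y\in Y_0+\epsilon\mathcal O_0$, put $X=Y\cdot\partial_y+v\partial_\xi$. Then $X\mathcal O_0\subset\mathcal O_1$ and $X\zeta\in i\Delta\zeta+\mathcal O_2$. Thus, modulo $\mathcal O_{j+1}$, the derivative $X$ acts on $\mathcal O_j$ by multiplying each term containing $\zeta^l\bar\zeta^{l'}$ by $i(l-l')\Delta$.

We construct such a flow $Y$ and a state $\Psi=\Phi+\rho$ obeying (3), with $\rho\in\epsilon\mathcal O_0$ in $\mathcal D$ and

$$
\varpi(\partial_y\Phi,\rho)=0,\qquad X\Psi-F(\Psi)\in\epsilon\mathcal O_{18}, \tag{9}
$$

where $\varpi(f,f')={\rm Im}\int\bar ff'$.

In the doubled notation of Section II B, consider the linear problem

$$
i[B+(l-l')\Delta]\boldsymbol\rho'+Y'\cdot\partial_y\boldsymbol\Phi=\mathbf f,\qquad\langle\partial_y\boldsymbol\Phi,\boldsymbol\rho'\rangle=0, \tag{10}
$$

for $\boldsymbol\rho'$ and $Y'$, with prescribed defects in the junction condition (3). At $\epsilon=0$ on the arc, differentiating (8) and using (a) shows that the four vectors $\partial_y\boldsymbol\Phi$ span the range of $\Pi^0$. Since $B$ is invertible on the complement, (10) is uniquely solvable. By continuity it remains so, with bounded smooth inverse, for small $\epsilon$ and $|l-l'|\le18$ in a fixed neighbourhood of the arc.

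A first application of (10) gives $\rho\in\epsilon\mathcal O_0$ such that $\Psi$ obeys (3). The residual $X\Psi-F(\Psi)$ is then in $\epsilon\mathcal O_0$.

Suppose that the residual is in $\epsilon\mathcal O_j$. For each monomial, solve (10) with $\mathbf f$ equal to minus its coefficient and with no junction defect. Add the resulting polynomials to $\rho$ and $Y$, conjugate monomials giving conjugate contributions. This cancels the residual up to terms of two kinds. Those generated by $X$ lie in $\epsilon\mathcal O_{j+1}$. The others contain a further factor of $\rho$ or $Y-Y_0$, and lie in $\epsilon^2\mathcal O_j$. Induction gives (9).

To identify $Y$, pair (9) with $\Phi_j=\partial\Phi/\partial y_j$. The profiles are real and normalised, so $\varpi(\Phi_j,\partial_s\Phi)=0$. With $X_0=Y_0\cdot\partial_y$, we obtain

$$
\sum_l\varpi(\Phi_j,\Phi_l)(Y-Y_0)_l=\varpi\big(\Phi_j,F'(\Phi)\rho-X_0\rho\big)+O(\epsilon^2).
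$$

Integrating by parts and using the orthogonality in (9), the right-hand side becomes

$$
\varpi\big(X_0\Phi_j-F'(\Phi)\Phi_j,\rho\big)+\tfrac12{\rm Re}\big[\overline{D\Phi_j}\,\rho(0)\big]+O(\epsilon^2).
$$

By (8), the vector $X_0\Phi_j-F'(\Phi)\Phi_j$ is a combination of the $\Phi_l$, so the first term vanishes. By (3), $\rho(0)=\frac\epsilon2D\Phi+O(\epsilon^2)$, so the second is $\frac\epsilon8\partial_j|D\Phi|^2+O(\epsilon^2)$.

On the family $\Phi$, the form $\varpi$ is the canonical form of the two amplitudes $e^{-i\chi}\sqrt{M-n}$ and $e^{-i\chi}b$. Up to $O(\epsilon^2)$, $Y$ is therefore generated by the Hamiltonian

$$
\mathcal E_R+\mathcal E_L-\tfrac\epsilon4|D\Phi|^2,
$$

which equals $\mathcal H$ at $M=1$.

### B. Decoupling of the higher-lying states

Let $\tilde B\in B+\epsilon\mathcal O_0$ be the Bogoliubov operator formed with $\Psi$ and the $\chi$ component of $Y$, in place of $\Phi$ and $\mu_R$. We construct a complete set of projectors $P^\nu\in\Pi^\nu+\mathcal O_1$, $\nu=0,\pm$, orthogonal for the Bogoliubov product, such that

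$$
iXP^\nu=[\tilde B+K,P^\nu] \tag{11}
$$

with a bounded symmetric operator $K\in\mathcal O_{18}$.

To begin with, (11) holds for $P^\nu=\Pi^\nu$ with Kato's choice

$$
K=B-\tilde B+i\sum_\nu(X\Pi^\nu)\Pi^\nu\in\mathcal O_1 .
$$

Suppose that it holds with $K\in\mathcal O_j$, $j\geq1$. Subtracting $\sum_\nu P^\nu KP^\nu$ from $K$ does not affect (11). Modulo $\mathcal O_{j+1}$, the coefficients $K_{ll'}$ are then block off-diagonal with respect to the $\Pi^\nu$. We solve

$$
[B,S_{ll'}]+(l-l')\Delta\,S_{ll'}=K_{ll'}. \tag{12}
$$

For small $\Delta$ the three parts of the spectrum remain separated after the shift by $(l-l')\Delta$. Each block of $S_{ll'}$ is therefore given by Rosenblum's formula [14], a contour integral of the corresponding block of $K_{ll'}$ between two resolvents. The integrand is $O(|z|^{-2})$, so the solution is bounded and smooth. By (12) it preserves the domain of $B$.

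Let $S\in\mathcal O_j$ be the polynomial with these coefficients. It is antisymmetric for the Bogoliubov product and respects the conjugation between $r$ and $\bar r$. The projectors $e^SP^\nu e^{-S}$ satisfy (11) with $K$ replaced by

$$
e^S(\tilde B+K)e^{-S}+i(Xe^S)e^{-S}-\tilde B\;\in\;K+[S,B]+iXS+\mathcal O_{j+1}.
$$

By (12) this lies in $\mathcal O_{j+1}$, which completes the induction.

### C. Error bound

The solution $\psi$ is global, remains in the operator domain and is differentiable in $L^2$, by the standard theory [15]. Its energy obeys $|\dot E|\le|\dot s|\sqrt{2E}$, so $\|\psi'\|\le C$ throughout the sweep.

Using the implicit function theorem, we write

$$
\psi=\Psi(y,\xi)+e^{-i\chi}r,\qquad P^0\mathbf r=0 .
$$

Since $\|r'\|\le C$, we have $\|r\|_\infty\le C\|r\|^{1/2}$. With $w=\dot y-Y$, equation (9) gives

$$
i\dot{\mathbf r}=\tilde B\mathbf r-i\,w\cdot\partial_y\boldsymbol\Psi+O\big(\epsilon^6+\|r\|^{3/2}+|w|\,\|r\|\big). \tag{13}
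$$

Differentiate the constraint $P^0\mathbf r=0$. By (11), the terms containing $\tilde B$ combine into $\tilde BP^0\mathbf r=0$. The vectors $P^0\partial_y\boldsymbol\Psi$ are uniformly independent, so

$$
|w|\le C(\epsilon^6+\|r\|^{3/2}). \tag{14}
$$

Now let $Q=\langle\mathbf r,(P^+-P^-)\mathbf r\rangle$. By (b), $Q\asymp\|r\|^2$. In $\dot Q$ the terms containing $\tilde B$ cancel, again by (11), leaving

$$
|\dot Q|\le C\|r\|\,(\epsilon^6+\|r\|^{3/2}). \tag{15}
$$

For $t\le0$ the solution is stationary, so $b$ and $r$ are constant and $O(\epsilon)$. Equations (13) and (14) then give $\|\tilde B\mathbf r\|\le C(\epsilon^6+\|r\|^{3/2})$. As $\|\tilde B\mathbf r\|\ge c\|r\|$ on the kernel of $P^0$, it follows that $\|r(0)\|=O(\epsilon^6)$.

While $\|r\|\le\epsilon^4$, equation (15) shows that $\sqrt Q$ grows at a rate $O(\epsilon^6)$. In a time $C/v$ it reaches at most $O(\epsilon^{14/3})$, so the bound $\|r\|\le\epsilon^4$ is never violated. Hence $w=O(\epsilon^6)$.

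Finally, $\varpi(\partial_\chi\Phi,\rho)=0$ means ${\rm Re}(\Phi,\rho)=0$. Normalisation then gives $M=1+O(\epsilon^2)$, and the Proposition follows.

## IV. Josephson dynamics

### A. Critical velocity

Let $Z(\tau)$ be the solution of the autoresonance equation [5]

$$
i\frac{dZ}{d\tau}=(|Z|^2-\tau)Z-\gamma,\qquad Z(-\infty)=0. \tag{16}
$$

Its existence and uniqueness are shown below. We call $\gamma$ *locking* if, as $\tau\to+\infty$,

$$
|Z|^2-\tau=O(\tau^{1/4}),\qquad \limsup|\arg Z|<\pi .
$$

We call $\gamma$ *escaping* if $Z$ remains bounded. Let $N_L$ be the population to the left of the barrier.

**Theorem.** *Fix $g>0$, a crossing $k$ and a stable arc. Such an arc exists for every $g$ if $k=0$, and for all $g$ outside a discrete set if $k\ge1$. Start the barrier at $x_{\rm i}\in[s_k-\delta,s_k)$ as in Section III. Fix $\gamma>0$, let $v$ be given by (1), and let $h\to\infty$.*

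*(i) If $\gamma$ is locking, then at every barrier position $x_0\in(s_k,s_{\rm f}]$,*

$$
N_L=n_*(x_0)+O(h^{-1/2}),
$$

*and $\psi$ converges in $L^2$ to $\Phi_*$, up to a global phase. For $k=0$ the transferred fraction can be arbitrarily close to one.*

*(ii) If $\gamma$ is escaping, then $|Z|$ has a limit $Z_\infty$, and at every $x_0\in(s_k,s_k+\delta]$,*

$$
N_L=\frac{\sqrt{\beta v}}{U}\left[Z_\infty^2+o(1)\right]=O(h^{-2/3}).
$$

*(iii) Every $\gamma\le0.15$ is escaping, and every sufficiently large $\gamma$ is locking.*

The transition thus lies between two universal values of $\gamma$, whatever $g$ and $k$ may be. Published numerical integration of (16) finds a single switch, at $\gamma_{\rm c}\simeq0.41$ [5,7]. We quote that value, but do not prove that the switch is unique.

By the Proposition, $N_L=n+O(\epsilon)$, so it remains to analyse equation (7). At each stage below either $b=O(\epsilon^{1/3})$ or $\Delta=O(\epsilon^{1/2})$, so the Proposition continues to apply.

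### B. Passage through the crossing

Equation (7) can be written as

$$
\dot b=i\Omega b+\tfrac i2\epsilon\kappa+O(\epsilon^2),\qquad \Omega=-\partial_nG+\epsilon\,\partial_n\kappa\,{\rm Re}\,b=\Delta+O(\epsilon).
$$

Introduce the variables

$$
\tau=\sqrt{\beta/v}\,(s-s_k),\qquad z=\sqrt U\,(\beta v)^{-1/4}\,b .
$$

For bounded $\tau$ and $z$, the equation for $z$ is (16) with an error $O(\epsilon^{1/3})$, and with $\gamma$ given by (1).

Consider an interval on which $|z|\le C_0$, $|s-s_k|\le\delta$ and $|\tau|\ge\tau_1$, with $\tau_1$ large in terms of $C_0$. There $|\Omega|\asymp|s-s_k|$, and $\dot n$, $\dot\kappa$ and $\dot\Omega$ are all $O(\epsilon^{4/3})$. The quantity $\tilde b=b+\epsilon\kappa/2\Omega$ therefore obeys

$$
\frac{d\tilde b}{dt}=i\Omega\tilde b+O\big(\epsilon^2+\epsilon^{7/3}\Omega^{-2}\big).
$$

Since $\Omega$ is real, integration gives, for any two points of the interval,

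$$
\big|\,|z(\tau)|-|z(\tau')|\,\big|\le\frac{C}{\min(|\tau|,|\tau'|)}+C\epsilon^{1/3}. \tag{17}
$$

The same estimate without the last term holds for solutions of (16).

Initially $z=O(\epsilon^{2/3})$. By continuity, (17) then gives $|z|\le C/|\tau|+C\epsilon^{1/3}$ for all $\tau\le-\tau_1$. On bounded intervals of $\tau$, the modulus $|z|$ grows at most at the rate $\gamma+o(1)$. Hence, as $\epsilon\to0$, subsequences of $z$ converge locally uniformly to solutions of (16).

Any solution of (16) is $O(1/|\tau|)$ as $\tau\to-\infty$. The modulus of the difference of two solutions thus has a logarithmic derivative $O(\tau^{-2})$. Since it tends to zero at $-\infty$, it vanishes identically. So $Z$ exists and is unique, and $z\to Z$.

If $\gamma$ is escaping, (17) shows that $|Z|$ converges. Apply (17) to $z$ from a large fixed $\tau_1$, with $C_0=1+\sup|Z|$. Letting first $\epsilon\to0$ and then $\tau_1\to\infty$ proves (ii).

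### C. Phase locking

Put $b=\sqrt n\,e^{i\theta}$ and $J=\sqrt n\,\kappa$, so that $\mathcal H=G-\epsilon J\cos\theta$. Let $\bar n(s)=n_*(s)+O(\epsilon)$ be the root of $\partial_nG=0$, and write $d=n-\bar n$ and $\bar J=J(\bar n,s)$. For $\tau\ge1$ we have $\bar n\asymp s-s_k\asymp\epsilon^{2/3}\tau$ along the whole arc.

We measure the Josephson oscillation by

$$
W=T+1-\cos\theta,\qquad T=\frac{G(n,s)-G(\bar n,s)}{\epsilon\bar J}\asymp\frac{d^2}{\epsilon\sqrt{\bar n}},
$$

and define

$$
\Lambda=W-\left(\frac J{\bar J}-1\right)\cos\theta-\frac{\dot{\bar n}}{\epsilon\bar J}\,\theta .
$$

Equation (7) becomes

$$
\dot d=\epsilon\bar J\,\partial_\theta\Lambda+O(\epsilon^2\sqrt n),\qquad
\dot\theta=-\epsilon\bar J\,\partial_d\Lambda+O(\epsilon^2/\sqrt n).
$$

Apart from the error terms, $\Lambda$ therefore changes only through its explicit dependence on $s$.

Suppose that $W$ and $\theta$ are bounded and $\tau$ is large. Then $|d|/\bar n=O(\tau^{-3/4})$ and $\dot{\bar n}/\epsilon\bar J=O(\tau^{-1/2})$, so $\Lambda-W=O(\tau^{-1/2})$. Differentiating at fixed $d$ and $\theta$ gives

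$$
\partial_s(\Lambda-W)=O\!\left(\frac{\tau^{-1/2}}{s-s_k}\right),\qquad
\partial_sT=\left[-\frac{\partial_s\bar n}{2\bar n}+O(1)\right]T\le CT .
$$

The last inequality holds because $\partial_s\bar n>0$ near the crossing, and $\bar n$ is bounded below elsewhere.

The error terms contribute $O(\epsilon|d|+\epsilon^2/\sqrt{\bar n})=O(\epsilon^{3/2})$ to $\dot\Lambda$. Over the whole sweep this amounts to $O(\epsilon^{1/6})$. Gronwall's inequality now gives

$$
W\le C\left[W(\tau_1)+\tau_1^{-1/2}+\epsilon^{1/6}\right] \tag{18}
$$

from $\tau=\tau_1$ up to $s=s_{\rm f}$, with $C$ independent of $\tau_1$. If the right-hand side is below one, then $|\theta|<\pi/2$, and the assumed bounds hold throughout by continuity.

It remains to make $W(\tau_1)$ small. As $\epsilon\to0$ it tends to the corresponding quantity for $Z$, for which $d=|Z|^2-\tau$ and $T=d^2/(4\gamma\sqrt\tau)$. For a locking $\gamma$, the same calculation applied to (16) gives

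$$
\frac{d\Lambda}{d\tau}=-\frac T{2\tau}+O(\tau^{-3/2}), \tag{19}
$$

so $\int^\infty T\,d\tau/\tau$ converges.

In terms of $\hat d=d/\tau^{1/4}$ and the time $\frac45\tau^{5/4}$, equation (16) tends to the pendulum

$$
\hat d\,'=2\gamma\sin\theta,\qquad\theta'=-\hat d .
$$

Convergence of the integral provides a sequence of unit intervals of this time on which $\int\hat d^{\,2}\to0$. Along a subsequence the motion converges to a pendulum solution with $\hat d\equiv0$. Since $|\theta|$ stays away from $\pi$, this solution is $\theta\equiv0$.

Hence $W(\tau_1)$ is arbitrarily small for suitable large $\tau_1$. Equation (18) gives $d=O(\epsilon^{1/2})$, and $\theta\to0$ at each fixed $s>s_k$. This proves (i).

### D. Bounds on the threshold

Equation (16) implies

$$
Z(\tau)=i\gamma\int_{-\infty}^\tau e^{i[\Theta(\tau)-\Theta(\tau')]}\,d\tau',\qquad
\Theta'=\tau-|Z|^2,\qquad\Theta''=1-2\gamma\,{\rm Im}\,Z .
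$$

Van der Corput's lemma [16] states that $|\int e^{i\Theta}|\le8\lambda^{-1/2}$ over any interval on which $\Theta''\ge\lambda$. As long as $\gamma|Z|\le\frac13$ we may take $\lambda=\frac13$, which gives $\gamma|Z|\le8\sqrt3\,\gamma^2$. For $\gamma\le0.15$ this is less than $\frac13$, so $Z$ remains bounded for all $\tau$.

For large $\gamma$, put $Z=\gamma^{1/3}\hat Z$ and $\tau=\gamma^{2/3}\hat\tau$. Then

$$
i\gamma^{-4/3}\frac{d\hat Z}{d\hat\tau}=\frac{\partial\hat E}{\partial\hat Z^*},\qquad
\hat E=\tfrac12|\hat Z|^4-\hat\tau|\hat Z|^2-2\,{\rm Re}\,\hat Z .
$$

Since $d\hat E/d\hat\tau=-|\hat Z|^2$ and $\hat E(-\infty)=0$, we have $\hat E\le0$. For $\hat\tau<0$ this confines the instantaneous orbit to the disc $|\hat Z|\le2/|\hat\tau|$, uniformly in $\gamma$. At a large fixed negative $\hat\tau$ the orbit therefore encloses an arbitrarily small area.

For every $\hat\tau$, $\hat E$ has a unique non-degenerate minimum, which lies on the positive real axis. On any bounded interval of $\hat\tau$, the area of a small orbit about this minimum is an adiabatic invariant as $\gamma\to\infty$ [17]. Thus, at any fixed $\hat\tau_1$, the solution tends to the minimum. There $W=O(\hat\tau_1^{-3/2})$.

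Written in terms of $\hat\tau$, the estimates leading to (19) are uniform for $\gamma\ge1$. Choosing $\hat\tau_1$ large and then $\gamma$ large, we find that $W$ stays small for all later times. So $\gamma$ is locking, which completes the proof of (iii).

### E. Comparison with the symmetric initial condition

In the notation of Ref. [3], our constants correspond to the Josephson energy $E_{\rm J}=p_Rp_L/2h$, the self-interaction energy $E_{\rm C}=U/2$, and the energy gradient $|\alpha|=\beta/2$. With $\gamma_{\rm c}\simeq0.41$, equation (1) reads

$$
v_{\rm c}\simeq2.1\,\frac{E_{\rm J}^{4/3}E_{\rm C}^{2/3}}{2|\alpha|}. \tag{20}
$$

The higher-lying states enter through $U$ and $\beta$. For example, equation (4) and the Cauchy-Schwarz inequality give $\partial_n\mu_R<g\int\phi_R^4$, so rigid mode functions always overestimate $U$. Defining $E_{\rm C}$ through $\partial_n\mu$ was proposed by Zapata, Sols and Leggett [18].

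For equal initial populations and $E_{\rm C}\gg E_{\rm J}$, Ref. [3] places the transition near $E_{\rm J}E_{\rm C}/(2\sqrt2\,|\alpha|)$. The ratio of (20) to this value is about $2.9\,(E_{\rm J}/E_{\rm C})^{1/3}$. The two initial conditions therefore obey different power laws, and the ratio tends to zero as the barrier is strengthened.

Ref. [3] reports a critical velocity three times smaller for the asymmetric start, for a Gaussian barrier of height 12 with $g=0.5$ and $E_{\rm J}=7\times10^{-4}$. A harmonic approximation to each well gives $E_{\rm C}\approx0.3$, and our ratio is then about $0.39$. This agreement is only indicative, since the Theorem does not cover Gaussian barriers.

## V. Conclusions

We have derived, from the full GP equation at fixed non-linearity, the law that governs each tunnelling resonance of a condensate with an initially empty well. The critical velocity scales as $h^{-4/3}$. For a slow barrier the condensate follows the stationary branch and fills the $k$-node state with a finite fraction of the atoms. For a fast barrier the transferred fraction is of order $h^{-2/3}$ and is given by a universal function. This supplies the critical velocities for the asymmetric initial condition and for the higher resonances, which Ref. [3] left undetermined.

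The proof concerns a thin, strong barrier in one dimension and treats one crossing at a time. The only numerical input is the value $\gamma_{\rm c}\simeq0.41$, on which the Theorem does not depend.
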